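\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}
\newtheorem*{identity}{Kanade-Russell identity $I_1$}

\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Kanade-Russell Series by Sorting]{Andrews-Gordon Type Series for the Kanade-Russell Identities by Sorting}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
\noindent
We give a short proof of Kur\c{s}ung\"{o}z's two-variable generating functions
for the difference conditions in the six Kanade-Russell identities.
We subtract a staircase of slope $3/2$ or $1$ from a partition
and average the result over blocks of nearby parts.
The difference conditions then say that the averages are sorted,
and the series can be read off.
The argument also covers the companion cases,
including one that Kur\c{s}ung\"{o}z's method leaves out.
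\end{abstract}

\maketitle

\section{Introduction}
\label{secIntro}

A computer search led Kanade and Russell in 2014 to conjecture six partition identities,
$I_1$--$I_6$ \cite{KR-conj}. Here is the first.

\begin{identity}
Consider the partitions of $n$ in which parts two places apart differ by three or more,
and any two neighboring parts that are equal or consecutive add up to a multiple of three.
They are as numerous as the partitions of $n$ into parts $\equiv 1, 3, 6, 8 \pmod 9$.
\end{identity}

For $n = 8$, the former are $8$, $1+7$, $2+6$, $3+5$ and $1+2+5$.
The latter are $8$, $1+1+6$, $1+1+3+3$, $1+\cdots+1+3$ and $1+\cdots+1$.

The main result of Kur\c{s}ung\"{o}z \cite{K} is a multiple series
for the difference conditions in each of the six identities.
For $I_1$ it is
\[
 \sum_{n_1, n_2 \geq 0}
 \frac{q^{n_1^2 + 3n_1n_2 + 3n_2^2}\, x^{n_1+2n_2}}{(q;q)_{n_1} (q^3;q^3)_{n_2}},
\]
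where $q$ marks the weight and $x$ the number of parts.
He starts from a minimal partition and moves clusters of parts through one another, case by case.
The later proofs by Chern and Li \cite{CL}, and by Chern \cite{Chern} for $I_1$--$I_3$,
derive $q$-difference equations for the partitions and check that the series satisfy them.

This note proves all six formulas with neither moves nor recurrences.
The main point is that, for $I_1$--$I_4$, the right staircase to subtract has slope $3/2$.
Once it is gone, a partition is simply the merge of two sorted lists.
With slope $1$ the same procedure handles $I_5$ and $I_6$.
There it is in substance the staircase argument of Kanade and Russell \cite{KR-stair},
and one further line gives Kur\c{s}ung\"{o}z's form of the series.

Section \ref{secDefns} has the definitions.
The six formulas are Theorem \ref{thmTwo} in section \ref{secTwo}
and Theorem \ref{thmThree} in section \ref{secThree}, each resting on one short lemma.
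Related cases are treated at the ends of those sections.
Sections \ref{secAlt} and \ref{secQ} record alternative series and the specializations at $x=1$.
Section \ref{secComments} compares the proof with earlier ones.

\section{Definitions and Preliminary Results}
\label{secDefns}

Let $\lambda = (\lambda_1, \ldots, \lambda_m)$ be a weakly increasing sequence of integers,
possibly empty. Its entries are its \emph{parts}, and their sum is its weight $|\lambda|$.
It is a partition if the parts are positive.

\begin{defn}
Let $k \in \{2,3\}$ and $\rho \in \{0,1,2\}$. We call $\lambda$ \emph{$(k,\rho)$-admissible} if
\begin{itemize}
 \item[(D)] $\lambda_{i+k} - \lambda_i \geq 3$ for $1 \leq i \leq m-k$, and
 \item[(C)] any $k$ successive parts, the first and last of which differ by at most one,
 have sum $\equiv \rho \pmod 3$.
\end{itemize}
For an integer $c \geq 1$ and $\delta \in \{0,1\}$, the \emph{initial condition} is that
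\begin{itemize}
 \item[(I)] all parts are at least $c$, and if $\delta = 1$ then $c$ is not repeated.
\end{itemize}
We write $F^{k,\rho}_{c,\delta}$ for the sum of $x^m q^{|\lambda|}$
over the $(k,\rho)$-admissible $\lambda$ satisfying \textup{(I)}.
\end{defn}

Throughout, $d$ is the least integer such that
\[
 d \geq kc + (k-1)\delta, \qquad d \equiv \rho \pmod 3,
\]
and $\theta = c - 1 + \delta/2$.
The six identities have the following parameters.
\[
\begin{array}{c|cccccc}
 & I_1 & I_2 & I_3 & I_4 & I_5 & I_6 \\ \hline
 (k,\rho) & (2,0) & (2,0) & (2,0) & (2,2) & (3,1) & (3,2) \\
 (c,\delta) & (1,0) & (2,0) & (3,0) & (2,0) & (1,1) & (2,1) \\
 d & 3 & 6 & 6 & 5 & 7 & 8
\end{array}
\]

\begin{defn}
Cut $\lambda$ wherever two successive parts differ by two or more.
The pieces are the \emph{blocks} of $\lambda$.
The \emph{gap} between neighboring blocks $B$, $B'$ is the first part of $B'$ minus the last part of $B$.
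Put $s = 3/k$, and call $\lambda_i - s(i-1)$ the $i$th \emph{reduced part}.
The \emph{height} of a block is the average of its reduced parts.
\end{defn}

Gaps and heights are defined in the same way for any list of non-empty integer sequences,
whether or not it is the list of blocks of some $\lambda$.

{\bf Example: } Let $k=2$ and $\lambda = 1+4+5+7+9+12+12$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|c|c|c|c|c}
 \textrm{blocks} & 1 & 4,\ 5 & 7 & 9 & 12,\ 12 \\
 \textrm{reduced parts} & 1 & \frac52,\ 2 & \frac52 & 3 & \frac92,\ 3 \\
 \textrm{heights} & 1 & \frac94 & \frac52 & 3 & \frac{15}4
\end{array}
\]

Write $r$ for the length of a block and $h$ for its height.
Adding up the reduced parts gives
\begin{equation}
\label{eqWeight}
 |\lambda| = s \binom{m}{2} + \sum_{\textrm{blocks}} r h.
\end{equation}
The centers of neighboring blocks $B$, $B'$ are $(r+r')/2$ places apart.
So, if $\Delta$ is the average part of $B'$ minus the average part of $B$, then
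\begin{equation}
\label{eqDiff}
 h' - h = \Delta - s\,\frac{r+r'}{2}.
\end{equation}

All series are formal, and $(a;q)_n = \prod_{j=0}^{n-1}(1-aq^j)$.
Partitions into $n$ parts, zeros allowed, are generated by $1/(q;q)_n$.
From section \ref{secThree} on, we also use the $q$-binomial theorem
and Euler's identity \cite[Chapter 2]{Andrews}:
\begin{equation}
\label{eqBinom}
 \frac{(az;q)_\infty}{(z;q)_\infty} = \sum_{n \geq 0} \frac{(a;q)_n z^n}{(q;q)_n},
 \qquad
 (-z;q)_\infty = \sum_{n \geq 0} \frac{q^{\binom n2} z^n}{(q;q)_n}.
\end{equation}

\section{Kanade and Russell's First Four Identities and Related Cases}
\label{secTwo}

\begin{theorem}[cf. $I_1$--$I_4$]
\label{thmTwo}
For all $\rho$, $c$ and $\delta$,
\[
 F^{2,\rho}_{c,\delta}
 = \sum_{n_1, n_2 \geq 0}
 \frac{q^{n_1^2 + 3n_1n_2 + 3n_2^2 + (c-1)n_1 + (d-3)n_2}\, x^{n_1+2n_2}}
 {(q;q)_{n_1} (q^3;q^3)_{n_2}}.
\]
In particular, the linear terms in the exponent for $I_1$, $I_2$, $I_3$ and $I_4$ are
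$0$, $n_1+3n_2$, $2n_1+3n_2$ and $n_1+2n_2$, respectively.
\end{theorem}

Here $s = 3/2$. A \emph{singleton} is a sequence $(a)$, and a \emph{pair} is a sequence
$(\lfloor \sigma/2 \rfloor, \lceil \sigma/2 \rceil)$ with $\sigma \equiv \rho \pmod 3$.

\begin{lemma}
\label{lemTwo}
The lists of blocks of $(2,\rho)$-admissible sequences are exactly
the lists of singletons and pairs whose heights weakly increase.
\end{lemma}

\begin{proof}
By (D) a block has at most two parts, and (C) says that the blocks with two parts are pairs.

Now take any list of singletons and pairs.
Call neighbors $B$, $B'$ \emph{compatible} if their gap is at least two and (D) holds within $BB'$.
The list comes from an admissible sequence exactly when all neighbors are compatible,
since three parts from three different blocks then satisfy (D) automatically.

If $B$ or $B'$ is a pair, (D) already forces the gap to be at least two.
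For a singleton and a pair, in either order, the difference in (D) is $\lceil \Delta \rceil$.
For two pairs, the two differences in (D) are $\lfloor \Delta \rfloor$ and $\lceil \Delta \rceil$.
Together with \eqref{eqDiff}, this gives the following table.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c}
 r + r' & \Delta \textrm{ lies in} & \textrm{compatible means} & h' \geq h \textrm{ means} \\ \hline
 2 & \Z & \Delta \geq 2 & \Delta \geq 3/2 \\
 3 & \frac12 \Z & \lceil \Delta \rceil \geq 3 & \Delta \geq 9/4 \\
 4 & \frac32 \Z & \lfloor \Delta \rfloor \geq 3 & \Delta \geq 3
\end{array}
\]
In every row the two conditions are equivalent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmTwo}]
When preceded by $t$ parts, a singleton $(a)$ and a pair with sum $\sigma$ have respective heights
\begin{equation}
\label{eqUV}
 u = a - \frac{3t}{2}, \qquad v = \frac{\sigma - 3t}{2} - \frac34.
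\end{equation}
For the $i$th singleton, $t \equiv i-1 \pmod 2$.
So the heights $u_1, \ldots, u_{n_1}$ of the singletons
and $v_1, \ldots, v_{n_2}$ of the pairs satisfy
\begin{equation}
\label{eqCosets}
 u_i \in \frac{i-1}{2} + \Z, \qquad 2v_j + \frac32 \in \rho + 3\Z.
\end{equation}
Conversely, given numbers satisfying \eqref{eqCosets} and any interleaving of singletons and pairs,
we can solve \eqref{eqUV} for each $a$ and $\sigma$.
This yields exactly one list with that interleaving and those heights.

No $u_i$ equals a $v_j$, because $2u_i$ is an integer and $2v_j$ is not.
So if $(u_i)$ and $(v_j)$ are weakly increasing, exactly one of their interleavings is weakly increasing.
By Lemma \ref{lemTwo}, the admissible sequences are therefore in bijection with
the choices of two weakly increasing sequences $(u_i)$, $(v_j)$ subject to \eqref{eqCosets}.

Condition (I) concerns only the first block, where it reads $a \geq c$ or $\sigma \geq 2c+\delta$.
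By \eqref{eqUV} with $t=0$, it says in both cases that the first height exceeds $\theta$.
Equivalently, all heights exceed $\theta$.
By \eqref{eqCosets}, this means $u_1 \geq c$ and $2v_1 + \frac32 \geq d$, whenever these heights exist.
Hence the sequences to be counted are
\[
 u_i = c + \frac{i-1}{2} + \mu_i, \qquad 2v_j = d - \frac32 + \eta_j,
\]
where $0 \leq \mu_1 \leq \cdots \leq \mu_{n_1}$ are arbitrary integers
and $0 \leq \eta_1 \leq \cdots \leq \eta_{n_2}$ are arbitrary multiples of three.
With $m = n_1 + 2n_2$, \eqref{eqWeight} gives
\begin{align*}
 |\lambda| - |\mu| - |\eta|
 &= \frac32 \binom m2 + cn_1 + \frac12 \binom{n_1}{2} + \Big(d - \frac32\Big) n_2 \\
 &= n_1^2 + 3n_1n_2 + 3n_2^2 + (c-1)n_1 + (d-3)n_2.
\end{align*}
Summing over $\mu$ and $\eta$ supplies the factors $1/(q;q)_{n_1}$ and $1/(q^3;q^3)_{n_2}$.
\end{proof}

{\bf Example: } For $I_1$, take $\mu = 0+1+1$ and $\eta = 3+6$.
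Then $u = (1, \frac52, 3)$ and $v = (\frac94, \frac{15}{4})$.
Sorting gives the order singleton, pair, singleton, singleton, pair, so $t = 0, 1, 3, 4, 5$.
Now \eqref{eqUV} returns $1 + (4+5) + 7 + 9 + (12+12)$.
The moves and adjustments in \cite{K} produce the same partition from these $\mu$ and $\eta$.

\medskip

The companion cases in \cite{K} need no new argument.
The enumerants called $kr^b_1$ and $kr^b_{4-2}$ there
are generated by $F^{2,1}_{1,0}$ and $F^{2,2}_{1,1}$,
whose linear terms are $n_2$ and $2n_2$.
Adding two to every part turns the second of these into $kr_{3-1}$, generated by $F^{2,0}_{3,1}$.
Finally, $kr^b_{1-1}$ counts the $(2,1)$-admissible partitions in which 2 is not repeated.
Separating those that contain a 1 gives $F^{2,1}_{2,1} + xq\,F^{2,1}_{3,0}$.

{\bf Remark: } For $kr^b_{4-2}$ and its shift $kr_{3-1}$,
this corrects the series in the August 2018 version of \cite{K}.
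The series given there for the former has no term $x^4q^{15}$,
although $1+3+5+6$ meets the conditions.
The six main formulas are not affected.

\section{Kanade and Russell's Identities 5-6 and Related Cases}
\label{secThree}

\begin{theorem}[cf. $I_5$ and $I_6$]
\label{thmThree}
Let
\[
 Q = n_1^2 + 2n_2^2 + \tfrac92 n_3^2 + 2n_1n_2 + 3n_1n_3 + 6n_2n_3.
\]
For $\rho \in \{1,2\}$ and all $c$ and $\delta$,
\[
 F^{3,\rho}_{c,\delta}
 = \sum_{n_1, n_2, n_3 \geq 0}
 \frac{q^{Q + (c-1)n_1 + (2c-1)n_2 + (d - 9/2)n_3} (-q^{2\delta-1};q^2)_{n_2}\, x^{n_1+2n_2+3n_3}}
 {(q;q)_{n_1} (q^2;q^2)_{n_2} (q^3;q^3)_{n_3}}.
\]
In particular, for $I_5$ and $I_6$ the numerator contains $(-q;q^2)_{n_2}$,
and the linear terms are $n_2 + \frac52 n_3$ and $n_1 + 3n_2 + \frac72 n_3$, respectively.
\end{theorem}

Here $s=1$. A \emph{run} is a sequence $(a, a+1, \ldots, a+r-1)$ with $r \geq 1$,
and a \emph{double} is a sequence $(a,a)$.
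A \emph{triple} is $(a,a,a)$, $(a,a,a+1)$ or $(a,a+1,a+1)$, according as $\rho = 0$, $1$ or $2$.

\begin{lemma}
\label{lemThree}
Let $\rho \in \{1,2\}$. The lists of blocks of $(3,\rho)$-admissible sequences are exactly
the lists of runs, doubles and triples whose heights strictly increase,
except that neighboring triples may have equal heights.
\end{lemma}

\begin{proof}
Reversing a sequence and negating its parts exchanges $\rho = 1$ with $\rho = 2$.
It reverses the order of the blocks and replaces each height $h$ by $1 - m - h$.
So we may take $\rho = 1$.

Then (C) forbids precisely the patterns $a,a,a$ and $a-1,a,a$.
A block with a repeated part is therefore an initial segment of $a, a, a+1, a+2, \ldots$,
and (D) stops it before $a+2$.
Thus all blocks are runs, doubles or triples.
Conversely, a sequence with such blocks satisfies (C), and it satisfies (D) inside each block.
Since a gap is at least two, (D) can fail only at a pattern $a,a,a+2,a+2$.
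This is a double followed, at gap two, by a double or a triple.

The reduced parts of a run, a triple and a double are
\begin{equation}
\label{eqShapes}
 (j, \ldots, j), \qquad (j+1, j, j), \qquad (j+1, j),
\end{equation}
with $j \in \Z$, and the heights are $j$, $j + \frac13$ and $j + \frac12$.
So the gap between neighbors is $\lceil h' \rceil - \lfloor h \rfloor + 1$,
which is at least two exactly when $h' > \lfloor h \rfloor$.
After a run this says $h' > h$, and after a triple it says $h' \geq h$.
After a double, the pattern $a,a,a+2,a+2$ rules out
$h' = \lfloor h \rfloor + \frac13$ and $h' = \lfloor h \rfloor + \frac12$, which leaves $h' > h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmThree}]
Wherever it stands in a list, a run can have any height in $\Z$,
a double any height in $\frac12 + \Z$, and a triple any height in $\frac{\rho}{3} + \Z$.
Condition (I) says that the first block has height at least
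\[
 c \ \textrm{ (run)}, \qquad c + \delta - \tfrac12 \ \textrm{ (double)}, \qquad
 \tfrac d3 - 1 \ \textrm{ (triple)}.
\]
Each of these is the least number above $\theta$ in its class modulo $\Z$.
So, as before, (I) says that all heights exceed $\theta$.

By Lemma \ref{lemThree}, we choose independently at each height above $\theta$
at most one run of any length, at most one double, or any number of triples,
according to the class of that height. By \eqref{eqWeight},
\begin{align}
\label{eqProduct}
 \sum_\lambda x^m q^{|\lambda| - \binom m2}
 &= \frac{(-x^2q^{2c+2\delta-1};q^2)_\infty}{(xq^c;q)_\infty\, (x^3q^{d-3};q^3)_\infty} \\
\label{eqSplit}
 &= (-xq^c;q)_\infty \cdot
 \frac{(-x^2q^{2c+2\delta-1};q^2)_\infty}{(x^2q^{2c};q^2)_\infty} \cdot
 \frac{1}{(x^3q^{d-3};q^3)_\infty},
\end{align}
where the second line uses $1/(1-z) = (1+z)/(1-z^2)$.
Expand the three factors by \eqref{eqBinom}, with indices $n_1$, $n_2$, $n_3$,
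and multiply the coefficient of $x^m$ by $q^{\binom m2}$.
Since $m = n_1 + 2n_2 + 3n_3$ and $Q = (m^2 + n_1^2)/2$, the exponent of $q$ becomes
\begin{multline*}
 \binom m2 + \binom{n_1}{2} + cn_1 + 2cn_2 + (d-3)n_3 \\
 = Q + (c-1)n_1 + (2c-1)n_2 + \Big(d - \frac92\Big)n_3,
\end{multline*}
as required.
\end{proof}

All six formulas are now proved.

{\bf Example: } This partition of $116$ into $13$ parts, taken from \cite{K},
satisfies the conditions of $I_5$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|c|c|c|c|c|c|c}
 \textrm{blocks} & 1,2 & 4 & 6,6,7 & 9 & 11,11 & 13 & 15,15,16 \\
 \textrm{reduced parts} & 1,1 & 2 & 3,2,2 & 3 & 4,3 & 4 & 5,4,4 \\
 \textrm{heights} & 1 & 2 & \frac73 & 3 & \frac72 & 4 & \frac{13}{3}
\end{array}
\]
It contributes $x^{13}q^{38}$ to \eqref{eqProduct}, and $38 + \binom{13}{2} = 116$.

\medskip

Theorem \ref{thmThree} includes the companions
$kr^c_{1-2}$, $kr^c_{2-2}$ and $kr^c_{2-1}$ of \cite{K},
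which are generated by $F^{3,1}_{1,0}$, $F^{3,2}_{1,0}$ and $F^{3,2}_{1,1}$.
The residue $\rho = 0$ is left out there, because the moves break down \cite[section 7]{K}.
Heights handle it as well.

\begin{theorem}
\label{thmZero}
With $m = n_1 + 2n_2 + 3n_3$,
\[
 F^{3,0}_{1,0}
 = \sum_{n_1, n_2, n_3 \geq 0}
 \frac{q^{\binom m2 + \binom{n_1+1}{2} + \binom{n_2+1}{2}}\, x^m}
 {(q;q)_{n_1} (q;q)_{n_2} (q^3;q^3)_{n_3}}.
\]
\end{theorem}

\begin{proof}
Now (C) forbids $a,a,a+1$ and $a,a+1,a+1$, so a block with a repeated part is constant.
By (D), the blocks are again runs, doubles and triples.
Let $f = 1, 2, 3$, respectively, be the multiplicity of a part in such a block.
What remains of (D) is that the gap $g$ between neighbors is at least three when $f + f' \geq 4$.

The height of a block lies $(f-1)/2$ below its first reduced part, and equally far above its last.
Hence $h' - h = g - (f+f')/2$.
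For $f + f' = 2, 3, 4, 5, 6$ the least allowed gaps are $2, 2, 3, 3, 3$,
which give $h' - h = 1, \frac12, 1, \frac12, 0$.
So the conclusion of Lemma \ref{lemThree} holds for $\rho = 0$ too.

The parts are positive exactly when all heights are positive, apart from triples of height $0$.
Runs and triples now share the integer heights.
A height $j \geq 1$ carries nothing, one run, or some triples.
With $z = xq^j$, it contributes
\[
 1 + \frac{z}{1-z} + \frac{z^3}{1-z^3} = \frac{(1+z)(1+z^2)}{1-z^3}.
\]
Height $0$ contributes $1/(1-x^3)$, and the doubles contribute $(-x^2q;q^2)_\infty$. Therefore
\[
 \sum_\lambda x^m q^{|\lambda| - \binom m2}
 = \frac{(-xq;q)_\infty (-x^2q;q)_\infty}{(x^3;q^3)_\infty}.
\]
Expand by \eqref{eqBinom} and restore $q^{\binom m2}$.
\end{proof}

\section{Alternative Series for Identities 5-6}
\label{secAlt}

Using $1/(1-z) = (1+z)/(1-z^2)$ once more turns the middle factor of \eqref{eqSplit} into
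$(-x^2q^{2c+\delta-1};q)_\infty / (x^4q^{4c};q^4)_\infty$.
So, for $\rho \in \{1,2\}$ and with $m = n_1 + 2m_2 + 3n_3 + 4m_4$,
\[
 F^{3,\rho}_{c,\delta}
 = \sum_{n_1, m_2, n_3, m_4 \geq 0}
 \frac{q^{\binom m2 + \binom{n_1}2 + \binom{m_2}2 + cn_1 + (2c+\delta-1)m_2 + (d-3)n_3 + 4cm_4}\, x^m}
 {(q;q)_{n_1} (q;q)_{m_2} (q^3;q^3)_{n_3} (q^4;q^4)_{m_4}}.
\]
The case $\delta = 1$ gives the quadruple series of \cite[section 5]{K}
for $I_5$, $I_6$ and $kr^c_{2-1}$.
For the other two series there, take $(c,\delta) = (1,0)$ and keep the factor $1 + x^2q$ out of the expansion.
It becomes $1 + x^2q^{2m+2}$ when the staircase is restored.

\section{$q$-series Versions of the Kanade-Russell Identities}
\label{secQ}

At $x=1$, Theorems \ref{thmTwo} and \ref{thmThree} turn $I_1$--$I_6$ into sum-product identities.
The first is
\[
 \sum_{n_1, n_2 \geq 0}
 \frac{q^{n_1^2 + 3n_1n_2 + 3n_2^2}}{(q;q)_{n_1} (q^3;q^3)_{n_2}}
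 = \prod_{\substack{j \geq 1 \\ j \equiv 1, 3, 6, 8 \ (\mathrm{mod}\ 9)}} \frac{1}{1-q^j}.
\]
These identities are stated as conjectures in \cite{K}, and we neither prove nor use them.
Bringmann, Jennings-Shaffer and Mahlburg \cite{BJM} proved $I_5$ and $I_6$.
Proofs of $I_1$--$I_3$ by Mizuno \cite{Mizuno}, and of $I_1$--$I_4$ by Xia \cite{Xia},
appeared as preprints in September 2026.
Both work with the double series, so their consequences for partitions pass through Theorem \ref{thmTwo}.
Mizuno also uses its cases $I_1$--$I_3$ in proving the analytic identities themselves.

\section{Comments and Further Work}
\label{secComments}

Singletons, pairs and the auxiliary partitions $\mu$, $\eta$ all come from \cite{K},
whose moves are related to Warnaar's particle motion \cite{Warnaar}.
Uncu and Zudilin give a condensed account of the moves for $I_4$ \cite[Appendix A]{UZ}.
A proof by moves has to describe every collision,
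and to show that the moves can be iterated and undone.
For $I_1$, \cite{K} lists seven forward and seven backward cases,
and $I_2$ needs a different base partition and a further kind of move.
Here the three rows of the table in Lemma \ref{lemTwo} replace all of this,
and every initial condition (I) is just a lower bound on the heights.

Chern's proof for $I_1$--$I_3$ \cite{Chern} removes the computer algebra from \cite{CL}.
It derives a $q$-difference system from a linked partition ideal,
proves that the solution is unique,
and verifies the three given series together through chains of contiguous relations.
The proof of Theorem \ref{thmTwo} needs none of these steps.
It produces the series, along with a bijection in closed form.

Subtracting a staircase and rearranging what remains is an old device;
see for instance Bressoud's proof of Schur's theorem \cite{Bressoud}.
Kanade and Russell \cite{KR-stair} apply staircases of integer slope to the identities modulo 12.
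The patterns \eqref{eqShapes} and products of the form \eqref{eqProduct} are theirs.
Cutting a sequence into segments with monotone averages
is the idea behind Spitzer's combinatorial lemma \cite{Spitzer}.
One can also read \eqref{eqDiff} as the usual change of coordinates for hard rods on a line,
a block with $r$ parts being a rod of length $sr$.
What we believe to be new is the use of block averages with slope $3/2$,
the resulting common treatment of the six cases, and Theorem \ref{thmZero}.

A bound on the largest part is also a bound on the heights.
For $k=2$, \eqref{eqUV} shows that $\lambda_m \leq N$ exactly when
all heights are below $N + 1 - \frac32(m-1)$. This means
\[
 \mu_{n_1} \leq N - c + 2 - 2n_1 - 3n_2, \qquad \eta_{n_2} \leq 2N - d - 3(m-2).
\]
The two denominators in Theorem \ref{thmTwo} then give way to Gaussian polynomials,
and we recover the finite forms of $I_1$--$I_4$ in \cite{UZ}.

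It would be interesting to know which difference conditions at distance four or more
amount to the sorting of heights for a suitable slope.

\end{document}
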